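\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Nm}{{\mathbf N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Cyclic reduction of abelian varieties]
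{Serre's cyclicity problem for abelian varieties: the CM case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field. Serre's
cyclicity problem, posed for $g=1$, asks how often the group of points of $A$
modulo a prime is cyclic. In higher dimension, earlier work counts the primes
for which this group has at most $2g-1$ generators. We prove an unconditional
asymptotic formula for the number of primes of cyclic reduction of any abelian
variety with complex multiplication. The density is positive as soon as there
is one such prime outside an explicit finite set. We also treat the
coprimality of the orders of two reductions, and the average exponent.
\end{abstract}

\maketitle

\section{Introduction}

Artin's problem on primitive roots has several analogues for the reductions of
an algebraic group. One of the best known concerns an elliptic curve $E$ over
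$\Q$. Assuming the generalized Riemann hypothesis (GRH), Serre \cite{Se78}
showed that the primes $p$ for which $E(\F_p)$ is cyclic have density
$$
\sum_{m=1}^\infty \frac{\mu(m)}{[\Q(E[m]):\Q]},
$$
and that this is positive unless all points of order $2$ are rational. For
curves with complex multiplication, Ram Murty \cite{Mu} removed the GRH.
Unconditional error terms were given by Cojocaru \cite{Co} and by Akbary and
Kumar Murty \cite{AM}. For elliptic curves over number fields, see Campagna
and Stevenhagen \cite{CS}.

Now let $A$ be an abelian variety of dimension $g$ over a number field $F$.
For a prime $\fp$ of good reduction, of norm $\Nm\fp$, let $A(\F_\fp)$ be the
group of points of the reduction over the residue field. This group can be
generated by $2g$ elements. Serre's theorem has been extended as follows by
Virdol (see also \cite{AG}, \cite{Vi12} and \cite[Theorem 1]{HT}).

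\begin{thm}[\cite{Vi}]\label{known}
Assume the GRH for the fields $F(A[m])$. The number of primes with
$\Nm\fp\le x$ for which $A(\F_\fp)$ can be generated by $2g-1$ elements is
$$
\sum_{m=1}^\infty\frac{\mu(m)}{[F(A[m]):F]}\,\Li x
+O\big(x^{5/6}(\log x)^{2/3}\big).
$$
\end{thm}

For $g\ge2$, cyclicity is a much stronger condition. In Theorem \ref{known}
one has to exclude subgroups $(\Z/\ell)^{2g}$. Such a subgroup makes $\fp$
split completely in $F(A[\ell])$ and forces $\ell\le\sqrt{\Nm\fp}+1$. For
cyclicity one has to exclude subgroups $(\Z/\ell)^2$. Here $\fp$ need not
split completely, and the size of the group gives only
$\ell\ll(\Nm\fp)^{g/2}$, which is far outside the range of the Chebotarev
theorem. Cyclicity has been studied for random Jacobians \cite{CFHS} and for
isogeny classes over finite fields \cite{Gi}. For the reductions of a fixed
variety of dimension $g\ge2$, we know of no earlier general asymptotic
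formula, even under the GRH.

In this paper we solve the problem for varieties with complex multiplication
(CM). We say that $A$ has CM if $\End(A_{\Qb})\otimes\Q$ contains a
commutative semisimple algebra of dimension $2g$. We do not assume that $A$ is
simple or that its endomorphisms are defined over $F$. Our main result is the
following.

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ with CM over a number field
$F$. There is a constant $c_A\ge0$ such that, for every $B>0$,
$$
\#\{\fp \mid \Nm\fp\le x,\ A(\F_\fp)\text{ is cyclic}\}
=c_A\Li x+O_{A,B}\left(\frac{x}{(\log x)^B}\right).
$$
We have $c_A>0$ if and only if $A(\F_\fp)$ is cyclic for at least one prime
$\fp$ of good reduction whose residue characteristic $p$ and ramification
index $e$ over $\Q$ satisfy $p>2ge+1$.
\end{thm}

Thus the set of primes of cyclic reduction is either finite or of positive
density. Over $\Q$, one such prime $p>2g+1$ gives a positive density. An
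example is worked out in Remark \ref{example}.

We prove Theorem \ref{main} in a more general form. For a finite abelian
group $H$, write $H\simeq\bigoplus_{k\ge1}\Z/\nu_k(H)$ with
$\nu_{k+1}(H)\mid\nu_k(H)$. So $\nu_1(H)$ is the exponent of $H$, and a prime
$\ell$ divides $\nu_k(H)$ if and only if $\dim_{\F_\ell}H[\ell]\ge k$. Let
$A=A_1\times\dots\times A_t$ be a product of abelian varieties over $F$, of
total dimension $g$, and let $k_1,\dots,k_t$ be positive integers. Set
$$
D(\fp)=\gcd\big(\nu_{k_1}(A_1(\F_\fp)),\dots,\nu_{k_t}(A_t(\F_\fp))\big).
$$
Let $G_F=\Gal(\Qb/F)$ and
$$
\Omega_\ell=\{\gamma\in G_F\mid \dim_{\F_\ell}A_i[\ell]^\gamma\ge k_i
\text{ for all }i\},
$$
where $A_i[\ell]^\gamma$ is the subspace fixed by $\gamma$. Let $c$ be the
normalized Haar measure of $G_F\setminus\bigcup_\ell\Omega_\ell$.

\begin{thm}\label{general}
Suppose that $A_1,\dots,A_t$ have CM.
\begin{enumerate}
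\item For every $B>0$,
$$
\#\{\fp\mid\Nm\fp\le x,\ D(\fp)=1\}
=c\Li x+O\left(\frac{x}{(\log x)^B}\right).
$$
\item We have $c>0$ if and only if $D(\fp)=1$ for some prime $\fp$ of good
reduction with $p>2ge+1$.
\item If there is a $\beta<1$ such that the Dedekind zeta functions of the
fields $F(A[m])$ have no zeros in $\Re s>\beta$, then the error term in
{\rm(1)} is $O(x^{1-\eta})$ for some $\eta>0$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is the case $t=1$, $k_1=2$. Taking $k_1=r+1$ counts the
primes for which $A(\F_\fp)$ can be generated by $r$ elements, for any $r$.
Taking $t=2$ and $k_1=k_2=1$ counts the primes for which $\#A_1(\F_\fp)$ and
$\#A_2(\F_\fp)$ are coprime. This answers a question of Hamakiotes, Lee, Mayle
and Wang \cite[Question 1]{HLMW} for pairs of elliptic curves with CM.

The hypothesis in (3), with $\beta=7/8$, follows from the main theorem of a
recent preprint of Liu \cite{Liu}, which builds on work of OpenAI and of
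Cureton and Thorner. Parts (1) and (2) do not use that theorem.

The method also shows how far the non-cyclic reductions are from being cyclic.
Let $\iota(\fp)=\#A(\F_\fp)/\nu_1(A(\F_\fp))$ be the index of a largest cyclic
subgroup. For elliptic curves, results of the following kind are due to Duke
\cite{Du} and to Freiberg and Kurlberg \cite{FK}.

\begin{thm}\label{exponent}
Suppose that $A$ has CM. For each $r\ge1$, the primes with $\iota(\fp)=r$ have
a natural density $c_r$. The sum $\sum_r c_r$ is the density of the primes at
which the Frobenius polynomial of $A$ has no repeated root. Moreover,
$$
\sum_{\Nm\fp\le x}\nu_1(A(\F_\fp))
=\Big(\sum_{r=1}^\infty\frac{c_r}{r}+o(1)\Big)\Li(x^{g+1}).
$$
\end{thm}

In dimension one, primes whose Frobenius element satisfies a congruence can be
bounded by counting integers of the CM field in residue classes. This device
is used for cyclicity in \cite{Mu}, \cite{Co}, \cite{AM}, and for Fourier
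coefficients of CM forms by Gun and Kumar Murty \cite[\S2]{GM}. In higher
dimension the Frobenius elements are too sparse in the CM field for a direct
count. We count generators of the prime itself, in the fixed field of a
Frobenius automorphism. Suitable powers of the Frobenius eigenvalues are
monomials in the conjugates of such a generator. Apart from a degenerate case,
a subgroup $(\Z/\ell)^2$ forces two independent monomials to be congruent to
$1$. This is a condition of codimension two, so Ekedahl's sieve \cite{Ek}
handles all large $\ell$ at once. The criterion for positivity rests on
theorems of Raynaud \cite{Ra} and Serre \cite{Se13}. The argument does not
apply to varieties without CM.

The letters $\ell$ and $p$ always stand for rational primes, and $\Zb$ is the
ring of algebraic integers. Primes of bad reduction are omitted from all
counts. Implied constants may depend on $F$, the $A_i$, the $k_i$, $B$ and
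$\beta$.

\section{Divisibility of invariant factors}

The results of this section do not need complex multiplication. In the first
lemma, $\ell$ may be the characteristic.

\begin{lem}\label{finite}
Let $\cA$ be an abelian variety over $\F_q$ with Frobenius polynomial $P$, and
let $\fl$ be a prime of $\Zb$ above $\ell$.
\begin{enumerate}
\item If $\ell\mid\nu_k(\cA(\F_q))$, then $(X-1)^k$ divides $P$ modulo $\ell$.
\item If $P$ has a root $\lambda\equiv1\pmod\fl$ of multiplicity at least $k$,
then $\ell\mid\nu_k(\cA(\F_q))$.
\item If $q\ge5$, then every root of $P$ is congruent to $1$ modulo some prime
of $\Zb$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\varprojlim\cA(\Fb_q)[\ell^r]$ and let $\pi$ be the Frobenius
endomorphism. Then $\cA(\F_q)[\ell]$ is the subspace of $T/\ell T$ fixed by
$\pi$. The characteristic polynomial of $\pi$ on $T$ is $\prod(X-\lambda)$,
taken with multiplicity over the roots of $P$ that are units at $\fl$ (see
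\cite[Chapter V]{De} for $\ell\mid q$). This gives (1).

For (2), note that $\pi$ is central in the semisimple algebra
$\End(\cA)\otimes\Q$, so it acts semisimply on $T\otimes\Q_\ell$. Let $\cO$ be
the ring of integers of the completion of $\Q(\lambda)$ at $\fl$. The kernel of
$\pi-\lambda$ on $T\otimes\cO$ is a direct summand of rank at least $k$. Its
reduction is a subspace of dimension at least $k$ fixed by $\pi$. The dimension
of the fixed space is unchanged by extension of scalars, so (2) follows.

For (3), every conjugate of $\lambda-1$ has absolute value at least
$\sqrt q-1>1$. Hence $\lambda-1$ is not a unit.
\end{proof}

The next lemma is a simple case of Clifford theory.

\begin{lem}\label{clifford}
Let $H$ be a normal subgroup of a group $G$, with $G/H$ generated by
$\gamma_0$. Let $Y$ be a simple $G$-module of finite dimension $d$ over an
algebraically closed field, on which $H$ acts by commuting operators. There is
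a character $\epsilon:G/H\to\{\pm1\}$ such that every $\gamma\in\gamma_0H$ has
characteristic polynomial
$$
X^d-\epsilon(\gamma)\det(\gamma|Y).
$$
\end{lem}

\begin{proof}
The simultaneous eigenspaces of $H$ are independent and are permuted by
$\gamma_0$. Choose a non-zero one, let $r$ be the length of its orbit, and
choose in it an eigenvector $v$ of $\gamma_0^r$. The lines spanned by
$v,\gamma_0v,\dots,\gamma_0^{r-1}v$ are preserved by $H$ and permuted
cyclically by $\gamma_0$. So they span $Y$, and $r=d$. Let $\epsilon(\gamma)$
be the sign of the permutation of these lines by $\gamma$. An element of
$\gamma_0H$ permutes them cyclically. Its characteristic polynomial is
therefore of the form $X^d-b$, and its determinant is $(-1)^{d-1}b$.
\end{proof}

At the residue characteristic, a Frobenius element is defined only up to
inertia, and we shall need to choose it well.

\begin{lem}\label{local}
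Let $K$ be a finite extension of $\Q_p$ with ramification index $e$. Let $A$ be
an abelian variety of dimension $g$ over $K$ with good reduction, and let
$W\subseteq A[p]$ be the kernel of reduction. If $p>2ge+1$, then some lift of
Frobenius in $\Gal(\overline K/K)$ fixes no non-zero element of $W$.
\end{lem}

\begin{proof}
Let $I_K$ be the inertia group. The continuous characters $I_K\to\Fb_p^\times$
form a group isomorphic to the prime-to-$p$ part of $\Q/\Z$, in such a way that
the fundamental characters of level $r$ correspond to the numbers
$p^i/(p^r-1)$. Now $W$ is the group of points of a connected finite flat group
scheme killed by $p$. By Raynaud \cite[Corollaire 3.4.4]{Ra}, each character of
$I_K$ occurring as a subquotient of $W\otimes\Fb_p$ corresponds to a number
$$
\frac{n_0+n_1p+\dots+n_{r-1}p^{r-1}}{p^r-1},\qquad 0\le n_i\le e.
$$
Since $e<p-1$, a finite flat commutative group scheme killed by $p$ over the
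integers of the maximal unramified extension of $K$ is determined by its
generic fibre \cite[Th\'eor\`eme 3.3.3]{Ra}. Thus no subquotient of our
connected group scheme has generic fibre $\Z/p$, and the trivial character does
not occur. So all the numbers above lie in $(0,e/(p-1)]$.

Let $Y$ be a composition factor of $W\otimes\Fb_p$ as a
$\Gal(\overline K/K)$-module, of dimension $d$. The restriction of $\det Y$ to
$I_K$ corresponds to a rational number in $(0,de/(p-1)]$. The order of this
character is the denominator of that number, and so is at least $(p-1)/(de)$.

Wild inertia is a normal pro-$p$ subgroup, so it acts trivially on $Y$. Hence
$I_K$ acts by commuting operators, and Lemma \ref{clifford} applies to the
finite image of the Galois group. Fix a lift $\phi$ of Frobenius. For
$\tau\in I_K$, the characteristic polynomial of $\phi\tau$ on $Y$ is
$X^d-b\det(\tau|Y)$, with $b$ independent of $\tau$. The set of $\tau$ for
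which it vanishes at $1$ therefore has measure at most $de/(p-1)$. Summing over
the composition factors gives at most $2ge/(p-1)<1$. So some $\phi\tau$ does
not have the eigenvalue $1$ on $W$.
\end{proof}

\section{Factorization of Frobenius polynomials}

From now on, $A=A_1\times\dots\times A_t$ is as in Theorem \ref{general}.

\subsection{An auxiliary division field}

Let $\rho_\ell$ be the representation of $G_F$ on the Tate module $T_\ell(A)$,
and let $\rho=(\rho_\ell)_\ell$. Put $V_\ell=T_\ell\otimes\Q_\ell$.

\begin{lem}\label{field}
There is a multiple $m_0$ of $3$ such that, for $L=F(A[m_0])$, the group
$\rho(G_L)$ is abelian and equal to $\prod_\ell\rho_\ell(G_L)$.
\end{lem}

\begin{proof}
Let $E\subseteq\End(A_{\Qb})\otimes\Q$ be commutative and semisimple of
dimension $2g$. Then $V_\ell(A)$ is a faithful $E\otimes\Q_\ell$-module of
dimension $2g$, hence free of rank one. So the open subgroup $\Gamma_1$ of
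$G_F$ fixing $E$ has abelian image under $\rho$. By Serre's independence
theorem \cite{Se13}, there is an open subgroup $\Gamma_2$ of $G_F$ with
$\rho(\Gamma_2)=\prod_\ell\rho_\ell(\Gamma_2)$. The group
$\rho(\Gamma_1)\cap\rho(\Gamma_2)$ is open in $\rho(G_F)$, so it contains
$\rho(G_L)$ if $m_0$ is sufficiently divisible. Then $\rho(G_L)$ is the kernel
of reduction modulo $m_0$ in $\prod_\ell\rho_\ell(\Gamma_2)$, and this kernel
is again a product.
\end{proof}

For $\sigma\in\Gal(L/F)$, let $\Gamma_\sigma$ be the set of elements of $G_F$
that restrict to $\sigma$, with its $G_L$-invariant probability measure. For
squarefree $m$, let $\delta_\sigma(m)$ be the measure of
$\Gamma_\sigma\cap\bigcap_{\ell\mid m}\Omega_\ell$. Membership of $\gamma$ in
$\Omega_\ell$ depends only on $\rho_\ell(\gamma)$. By Lemma \ref{field}, these
events are independent on $\Gamma_\sigma$. Thus $\delta_\sigma$ is
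multiplicative, and
\begin{equation}\label{constant}
c=\frac1{[L:F]}\sum_{\sigma\in\Gal(L/F)}\ \prod_\ell
\big(1-\delta_\sigma(\ell)\big).
\end{equation}

\subsection{Hecke characters}

Fix $\sigma$. Let $f=f_\sigma$ be its order, let $M$ be its fixed field, and
put $n=[M:\Q]$. For an integer vector $w=(w(\tau))$ indexed by the $n$
embeddings $\tau:M\to\Qb$, write
$$
\alpha^w=\prod_\tau\tau(\alpha)^{w(\tau)},\qquad \deg w=\sum_\tau w(\tau).
$$
For a positive integer $N$, let $M_N$ be the group of totally positive
$\alpha\in M^\times$ that are multiplicatively congruent to $1$ modulo $N$. All
ray classes are taken in the narrow sense. An algebraic Hecke character modulo
$N$ of type $w$ is a homomorphism $\theta$ from the fractional ideals of $M$
prime to $N$ to $\Qb^\times$ such that $\theta((\alpha))=\alpha^w$ for
$\alpha\in M_N$. Some power of any prime $\fq\nmid N$ has a generator in $M_N$.
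Hence, in a sufficiently large number field,
\begin{equation}\label{ideal}
(\theta(\fq))=\prod_\tau\tau(\fq)^{w(\tau)}.
\end{equation}
If $\fq$ has degree one and is unramified over $\Q$, the ideals $\tau(\fq)$
are pairwise coprime.

We take $N$ divisible by $6$, by the discriminant of $L$, by the conductor of
the cyclic extension $L/M$ and by the primes of bad reduction. Let
$S=S_\sigma$ be the set of primes $\fq\nmid N$ of $M$ that have degree one over
$\Q$ and Artin symbol $\sigma$ in $L/M$. It has density $1/f$. A prime
$\fq\in S$ has the same residue field as the prime $\fp$ of $F$ below it, and
we put $D(\fq)=D(\fp)$. Let $P_{i,\fq}$ be the Frobenius polynomial of $A_i$ at
$\fq$.

\begin{prop}\label{hecke}
If $N$ is sufficiently divisible, there are a finite set
$I=I_1\sqcup\dots\sqcup I_t$ and, for each $j\in I$, an integer
$1\le d_j\le2g$ and an algebraic Hecke character $\theta_j$ modulo $N$ of type
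$w_j$, with the following properties.
\begin{enumerate}
\item For $\fq\in S$, we have
$P_{i,\fq}(X)=\prod_{j\in I_i}\big(X^{d_j}-\theta_j(\fq)\big)$.
\item The entries of $w_j$ are non-negative, and $\deg w_j=nd_j/2$.
\item If the integers $a_j$ satisfy $\sum_ja_jw_j=0$, then
$\prod_j\theta_j(\fq)^{a_j}$ is an $f$-th root of unity which does not depend
on $\fq\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an embedding of $\Qb$ in $\Qb_3$. Let $Y_j$, for $j\in I_i$, be the
composition factors of the $G_M$-module $V_3(A_i)\otimes\Qb_3$, listed with
multiplicity, and put $d_j=\dim Y_j$. Apply Lemma \ref{clifford} with $G=G_M$
and $H=G_L$. It gives characters $\psi_j=\epsilon_j\det Y_j$ of $G_M$ such that
each $\gamma\in\Gamma_\sigma$ has characteristic polynomial
$X^{d_j}-\psi_j(\gamma)$ on $Y_j$.

The representation $V_3(A_i)$ is Hodge--Tate at the primes above $3$. This
property passes to subquotients, determinants and twists of finite order, so
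it holds for $\psi_j$. By theorems of Tate and Serre
\cite[Chapter III]{Se68}, a character with this property is locally algebraic
and comes from an algebraic Hecke character. Thus there is such a character
$\theta_j$ with $\psi_j(\mathrm{Frob}_\fq)=\theta_j(\fq)$ for all $\fq\nmid N$,
once $N$ is sufficiently divisible. This proves (1).

Take $\fq\in S$. By (1), $\theta_j(\fq)$ is an algebraic integer, and all its
conjugates have absolute value $(\Nm\fq)^{d_j/2}$. The first fact and
\eqref{ideal} show that the entries of $w_j$ are non-negative. Taking norms in
\eqref{ideal}, the second fact gives $d_j/2=(\deg w_j)/n$. This proves (2).

If $\sum a_jw_j=0$, then $\prod\theta_j^{a_j}$ is a ray class character. By the
Chebotarev theorem, $\psi=\prod\psi_j^{a_j}$ has finite order. Now $G_L$ acts
trivially on $A[3]$, so its eigenvalues on $V_3(A)$ lie in the group of
integers of $\Qb_3$ congruent to $1$ modulo $3$. This group is torsion-free.
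Since the $\epsilon_j$ are trivial on $G_L$, so is $\psi$. Hence $\psi$ is a
character of $\Gal(L/M)$, and the product in (3) equals $\psi(\sigma)$.
\end{proof}

We fix one $N$ that works for every $\sigma$. The set $S$ consists of the
primes of degree one in certain ray classes modulo $N$. Let $\cC$ be one of
these classes, and fix an integral ideal $\fa\in\cC$. Every prime $\fq\in\cC$
can be written as
\begin{equation}\label{param}
\fq=\alpha\fa,\qquad \alpha\in\fa^{-1}\cap M_N,
\end{equation}
and then $\theta_j(\fq)=\theta_j(\fa)\alpha^{w_j}$. The element $\alpha$ is
determined up to the group $U=\cO_M^\times\cap M_N$, which has finite index in
$\cO_M^\times$.

\subsection{Degenerate automorphisms}

Call a subset $J\subseteq I$ \emph{large} if $\#(J\cap I_i)\ge k_i$ for all
$i$. We say that $\sigma$ is \emph{degenerate} if there is a large set $J$ such
that
\begin{equation}\label{degen}
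\prod_{j\in J}\theta_j(\fq)^{a_j}=1
\quad\text{for all $\fq\in S$ and all $a\in\Z^J$ with }\sum_{j\in J}a_jd_j=0.
\end{equation}

\begin{lem}\label{deglemma}
Suppose that $\sigma$ is degenerate. There are an integer $d\ge1$ and an
algebraic Hecke character $\theta$ modulo $N$, whose type has degree $nd/2$,
such that the following hold for all $\fq\in S$.
\begin{enumerate}
\item For every $i$, the polynomial $(X^d-\theta(\fq))^{k_i}$ divides
$P_{i,\fq}$.
\item If $\theta(\fq)\equiv1$ modulo a prime of $\Zb$ above $\ell$, then
$\ell\mid D(\fq)$.
\item We have $D(\fq)>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be as in \eqref{degen}. Write $d=\gcd_{j\in J}d_j=\sum_{j\in J}b_jd_j$
and put $\theta=\prod_{j\in J}\theta_j^{b_j}$. By \eqref{degen}, we have
$\theta_j(\fq)=\theta(\fq)^{d_j/d}$ for $j\in J$. So $X^d-\theta(\fq)$ divides
$X^{d_j}-\theta_j(\fq)$, and (1) follows. If $\theta(\fq)\equiv1\pmod\fl$, then
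some root of $X^d-\theta(\fq)$ is congruent to $1$ modulo $\fl$. Now (2) and
(3) follow from Lemma \ref{finite}.
\end{proof}

\begin{lem}\label{pair}
Suppose that $\sigma$ is not degenerate. Let $\fq\in S$, let
$\ell>\max(2g,f)$ be a prime divisor of $D(\fq)$, and let $\fl$ be a prime of
$\Zb$ above $\ell$. Then there are $j,j'\in I$ such that $w_j$ and $w_{j'}$ are
linearly independent and
$$
\theta_j(\fq)\equiv\theta_{j'}(\fq)\equiv1\pmod\fl.
$$
\end{lem}

\begin{proof}
Let $J$ be the set of $j$ with $\theta_j(\fq)\equiv1\pmod\fl$. As
$\ell\nmid d_j$, the reduction of $X^{d_j}-\theta_j(\fq)$ has a simple root at
$1$ if $j\in J$. It does not vanish at $1$ otherwise. By Lemma
\ref{finite}(1), $J$ is large.

Suppose that the $w_j$ with $j\in J$ are all proportional. By Proposition
\ref{hecke}(2), the vectors $w_j/d_j$ are then equal. So $\sum_Ja_jd_j=0$
implies $\sum_Ja_jw_j=0$. By Proposition \ref{hecke}(3), the product in
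\eqref{degen} is an $f$-th root of unity that is the same for all primes of
$S$. At our prime $\fq$ it is congruent to $1$ modulo $\fl$. Since
$\ell\nmid f$, it equals $1$. Thus $\sigma$ is degenerate, a contradiction.
\end{proof}

\section{The geometric sieve}

The following is a case of Ekedahl's sieve \cite{Ek}; see Poonen \cite{Po} and
Bhargava \cite{Bh} for more general and sharper forms. We include the short
proof. Write $|u|$ for the maximum norm of $u$.

\begin{lem}\label{ekedahl}
Let $Q\in\Z[u_1,\dots,u_n]$ have a non-zero constant as its leading coefficient
in $u_n$, and let $R\in\Z[u_1,\dots,u_{n-1}]$ be non-zero. Let $Z_\ell$ be the
set of their common zeros in $\F_\ell^n$. Then $\#Z_\ell\ll\ell^{n-2}$. For
$T\ge2$ and $z\ge z_0(Q,R)$, we have
$$
\#\{u\in\Z^n\mid |u|\le T,\ u\bmod\ell\in Z_\ell\text{ for some }\ell>z\}
\ll\frac{T^n}{z}+T^{n-1}.
$$
The implied constants depend only on $Q$ and $R$.
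\end{lem}

\begin{proof}
It suffices to consider primes $\ell$ that divide no non-zero coefficient of
$Q$ or $R$. If $n=1$, then $Z_\ell$ is empty. Let $n\ge2$. Then $R$ has
$O(\ell^{n-2})$ zeros in $\F_\ell^{n-1}$, and each extends in $O(1)$ ways to a
zero of $Q$. This gives the first bound. It follows that the primes
$z<\ell\le T$ account for $\ll\sum_{\ell>z}T^n/\ell^2\ll T^n/z$ points.

Now consider $\ell>\max(z,T)$, and write $u=(u',u_n)$. There are $O(T^{n-1})$
points $u$ with $R(u')=0$. If $R(u')\ne0$, then $R(u')\ll T^{\deg R}$ has
$O(1)$ prime divisors $\ell>T$. For each of them, the congruence
$Q(u',u_n)\equiv0\pmod\ell$ has $O(1)$ solutions with $|u_n|\le T$. Summing
over $u'$ gives $O(T^{n-1})$ points again.
\end{proof}

\begin{prop}\label{codim}
Suppose that $\sigma$ is not degenerate. Let $\cC$ and $\fa$ be as in
\eqref{param}, and let $\omega_1,\dots,\omega_n$ be a $\Z$-basis of $\fa^{-1}$.
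There are polynomials $Q,R$ as in Lemma \ref{ekedahl} and a number $\ell_0$
with the following property. If $\fq\in S\cap\cC$, if
$\alpha=\sum u_r\omega_r$ is any element satisfying \eqref{param}, and if
$\ell>\ell_0$ divides $D(\fq)$, then $u\bmod\ell\in Z_\ell$.
\end{prop}

\begin{proof}
The linear forms $y_\tau=\sum_ru_r\tau(\omega_r)$ are a system of coordinates
over $\Qb$. For $j\in I$, set
$$
\Phi_j(u)=\theta_j(\fa)\prod_\tau y_\tau^{w_j(\tau)}-1.
$$
By Proposition \ref{hecke}(2), this is a non-constant polynomial with
$\Phi_j(0)=-1$. Its leading coefficient in $u_n$ is the non-zero constant
$\theta_j(\fa)\omega_n^{w_j}$. Its value at the coordinates of $\alpha$ is
$\theta_j(\fq)-1$.

Suppose that $w_j$ and $w_{j'}$ are linearly independent. We claim that
$\Phi_j$ and $\Phi_{j'}$ are coprime. A common irreducible factor does not
vanish at $0$, so it is not a multiple of any $y_\tau$. Its zero set therefore
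meets the torus $\prod y_\tau\ne0$ in dimension $n-1$. But the two monomials
define a surjective homomorphism $\mathbb G_m^n\to\mathbb G_m^2$, and the
common zeros of $\Phi_j$ and $\Phi_{j'}$ in the torus form one of its fibres.
This fibre has dimension $n-2$, which proves the claim. Hence the resultant
$R_{jj'}$ of $\Phi_j$ and $\Phi_{j'}$ with respect to $u_n$ is non-zero.

Let $K$ be a Galois number field containing all the coefficients. Let $Q$ and
$R$ be non-zero integer multiples, with integer coefficients, of
$$
N_{K/\Q}\Big(\prod_j\Phi_j\Big)\quad\text{and}\quad
N_{K/\Q}\Big(\prod_{j,j'}R_{jj'}\Big).
$$
The second product is over the pairs with $w_j,w_{j'}$ independent, and is $1$
if there are none. Choose $\ell_0\ge\max(2g,f)$ so that the coefficients of the
$\Phi_j$ are integral at all primes above any $\ell>\ell_0$. If such an $\ell$
divides $D(\fq)$, Lemma \ref{pair} gives an independent pair with
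$\Phi_j(u)\equiv\Phi_{j'}(u)\equiv0\pmod\fl$. Then also
$R_{jj'}(u)\equiv0\pmod\fl$. So $\ell$ divides $Q(u)$ and $R(u)$.
\end{proof}

For squarefree $m$, define
$$
\pi_\sigma(x,m)=\#\{\fq\in S_\sigma\mid\Nm\fq\le x,\ m\mid D(\fq)\}.
$$

\begin{prop}\label{tail}
Suppose that $\sigma$ is not degenerate. If $z$ is sufficiently large and
$z\le x^{1/(2n)}$, then
\begin{equation}\label{tail1}
\#\{\fq\in S\mid\Nm\fq\le x,\ D(\fq)\text{ has a prime divisor }\ell>z\}
\ll\frac xz
\end{equation}
and
\begin{equation}\label{tail2}
\sum_{\substack{z<m\le z^2\\ m\ \mathrm{squarefree}}}\pi_\sigma(x,m)
\ll\frac x{\sqrt z}.
\end{equation}
\end{prop}

\begin{proof}
We treat each class $\cC$ separately. Since $U$ has finite index in
$\cO_M^\times$, Dirichlet's unit theorem lets us choose $\alpha$ in
\eqref{param} with $|\tau(\alpha)|\ll(\Nm\fq)^{1/n}$ for all $\tau$. Thus
distinct primes of norm at most $x$ give distinct points $u\in\Z^n$ with
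$|u|\le T=C_1x^{1/n}$, for a constant $C_1\ge2$. By Proposition \ref{codim} and
Lemma \ref{ekedahl}, the count in \eqref{tail1} is
$\ll x/z+x^{1-1/n}\ll x/z$.

Let $m\le z^2$ be squarefree, so that $m\le T$. If $m\mid D(\fq)$, then for
each $\ell\mid m$ the point $u$ lies in one of at most $C_2\ell^{n-2}$ classes
modulo $\ell$. Here we choose the constant $C_2$ so that this is trivially
true for $\ell\le\ell_0$. By the Chinese remainder theorem,
$$
\pi_\sigma(x,m)\ll\Big(\frac Tm\Big)^n\prod_{\ell\mid m}C_2\ell^{n-2}
\ll\frac{x}{m^{3/2}}.
$$
Summing over $m$ gives \eqref{tail2}.
\end{proof}

\section{Primes in ray classes}

For small moduli we use the Siegel--Walfisz theorem in the fixed field $M$
(Mitsui \cite{Mi}; see also Goldstein \cite{Go}).

\begin{thm}\label{SW}
Let $B>0$, and let $\ff$ be a non-zero ideal of $M$ with
$\Nm\ff\le(\log x)^B$. Let $h(\ff)$ be the number of ray classes modulo $\ff$.
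The number of primes of norm at most $x$ in any one of these classes is
$$
\frac{\Li x}{h(\ff)}+O_{M,B}\left(\frac x{(\log x)^B}\right).
$$
\end{thm}

The division fields need not be abelian over $M$. However, the conjugacy
classes lying over $\sigma$ are detected by abelian characters, and this is
enough.

\begin{prop}\label{small}
For every $\sigma$ and every $B>0$, we have
$$
\pi_\sigma(x,m)=\frac{\delta_\sigma(m)}{f}\Li x
+O\left(\frac x{(\log x)^B}\right)
$$
uniformly for squarefree $m\le(\log x)^B$. Under the hypothesis of Theorem
\ref{general}{\rm(3)}, with $\beta\ge1/2$, the formula holds for all squarefree
$m\le x$ with the error term $O(m^{4g^2}x^\beta\log x)$.
\end{prop}

\begin{proof}
Put $K=L(A[m])$, $G=\Gal(K/M)$ and $H=\Gal(K/L)$. Then $H$ is abelian,
$\#G\le fm^{4g^2}$, and $K/M$ is unramified outside $mN$. Let $C$ be the image
in $G$ of $\Gamma_\sigma\cap\bigcap_{\ell\mid m}\Omega_\ell$. It is stable
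under conjugation, and $\#C/\#G=\delta_\sigma(m)/f$. For $\fq\nmid\ell N$,
reduction identifies the subspace of $A_i[\ell]$ fixed by a Frobenius element
with $A_i(\F_\fq)[\ell]$. So, up to an error $O(\sqrt x)$, the function
$\pi_\sigma(x,m)$ counts the primes of $M$ of norm at most $x$ with Frobenius
class in $C$.

Let $\gamma\in G$ restrict to $\sigma$. Then $\gamma$ and $H$ generate $G$.
Since $H$ is abelian and normal, $h\mapsto\gamma^{-1}h\gamma h^{-1}$ is an
endomorphism of $H$. Its image $H'$ is normalized by $H$ and by $\gamma$, and
$G/H'$ is abelian. Hence $H'=[G,G]$. As
$h\gamma h^{-1}=\gamma(\gamma^{-1}h\gamma h^{-1})$, the conjugacy class of
$\gamma$ is the whole coset $\gamma[G,G]$. Thus membership in $C$ depends only
on the Artin symbol in the maximal abelian subextension $M'/M$ of $K/M$.

Let $\ff$ be the finite part of the conductor of $M'/M$, and let $\fd$ be the
relative discriminant. At a ramified prime, the characters of $\Gal(M'/M)$
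whose conductor exponent is not maximal form a proper subgroup. The
conductor--discriminant formula therefore gives
$\frac12[M':M]\log\Nm\ff\le\log\Nm\fd$. By \cite[Proposition 5]{Se81},
$$
\log\Nm\fd\le[M':\Q]\big(\log(mN)+\log[M':M]\big).
$$
Hence $\Nm\ff\le(Nfm^{1+4g^2})^{2n}$. We now apply Theorem \ref{SW}, with a
sufficiently large exponent in place of $B$, and sum over the $O(\Nm\ff)$ ray
classes corresponding to $C$. This proves the first assertion.

If the zeta function of $K$ has no zeros in $\Re s>\beta$, the explicit formula
of Lagarias and Odlyzko \cite{LO} gives the Chebotarev theorem for $K/M$ with
error $O(x^\beta(\log|d_K|+[K:\Q]\log x))$, where $d_K$ is the discriminant.
The field $K$ is a division field of $A$, and $\log|d_K|\ll[K:\Q]\log2m$ by
\cite[Proposition 5]{Se81}. The second assertion follows.
\end{proof}

We also need the distribution of $\alpha$ modulo a fixed prime.

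\begin{lem}\label{equi}
Let $\ell$ be prime to $N\fa$, and let $Z\subseteq(\cO_M/\ell)^\times$ be
stable under multiplication by $U$. The primes $\fq\in\cC$ for which the
element $\alpha$ of \eqref{param} reduces into $Z$ have relative density
$\#Z/\#(\cO_M/\ell)^\times$ in $\cC$.
\end{lem}

\begin{proof}
The map $\alpha\fa\mapsto\alpha\bmod\ell$ induces a bijection from the ray
classes modulo $\ell N$ contained in $\cC$ to the cosets of the image of $U$ in
$(\cO_M/\ell)^\times$. The primes are equidistributed among these classes.
\end{proof}

\section{Local densities}

By Proposition \ref{small}, $\delta_\sigma(\ell)$ is the relative density in
$S$ of the primes with $\ell\mid D(\fq)$. We use this to decide which products
in \eqref{constant} converge absolutely.

\begin{lem}\label{upper}
If $\sigma$ is not degenerate, then $\delta_\sigma(\ell)\ll\ell^{-2}$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is large. Fix a class $\cC$. Let $Z$ be the set of
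residues modulo $\ell$ of all $\alpha$ that satisfy \eqref{param} for some
$\fq\in S\cap\cC$ with $\fq\nmid\ell$ and $\ell\mid D(\fq)$. This set is stable
under $U$. Since $\fa^{-1}/\ell\fa^{-1}=\cO_M/\ell$, Proposition \ref{codim}
gives $\#Z\le\#Z_\ell\ll\ell^{n-2}$. Also
$\#(\cO_M/\ell)^\times\ge(\ell-1)^n$. Now apply Lemma \ref{equi} and sum over
$\cC$.
\end{proof}

\begin{lem}\label{lower}
If $\sigma$ is degenerate, then $\sum_\ell\delta_\sigma(\ell)=\infty$.
\end{lem}

\begin{proof}
Let $\theta$ be as in Lemma \ref{deglemma}, and let $w$ be its type. Then
$\deg w$ is a positive integer. Fix $\cC$ and $\fa$, and choose $b\in\Qb$ with
$b^{\deg w}=\theta(\fa)$. Let $\ell$ be a large prime that splits completely in
the Galois closure of $M(b)$ over $\Q$, and let $\fl$ lie above $\ell$. Then
$\alpha\mapsto\alpha^w\bmod\fl$ is a homomorphism
$(\cO_M/\ell)^\times\to\F_\ell^\times$. It is trivial on $U$, because
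$\alpha^w=\theta((\alpha))=1$ for $\alpha\in U$. It takes the value
$\theta(\fa)^{-1}$ at any rational integer congruent to $b^{-1}$ modulo $\fl$.

The fibre $Z$ over $\theta(\fa)^{-1}$ is therefore stable under $U$ and
contains a proportion at least $1/(\ell-1)$ of the group. If
$\fq=\alpha\fa\in S$ and $\alpha$ reduces into $Z$, then
$\theta(\fq)\equiv1\pmod\fl$, and so $\ell\mid D(\fq)$. By Lemma \ref{equi}, we
get $\delta_\sigma(\ell)\gg1/\ell$. This holds for a set of primes $\ell$ of
positive density, so the series diverges.
\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{The asymptotic formula}

Let $\fp\nmid N$ be a prime of $F$ of degree one. Restriction gives a bijection
from the primes of $L$ above $\fp$ with Frobenius automorphism $\sigma$ to the
primes of $S_\sigma$ above $\fp$. The residue degrees of all the primes of $L$
above $\fp$ add up to $[L:F]$. Hence
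\begin{equation}\label{descent}
\sum_{\sigma}f_\sigma\,\#\{\fq\in S_\sigma\mid\fq\text{ lies above }\fp\}
=[L:F].
\end{equation}
Put $\Pi_\sigma(x)=\#\{\fq\in S_\sigma\mid\Nm\fq\le x,\ D(\fq)=1\}$. It follows
that
$$
\#\{\fp\mid\Nm\fp\le x,\ D(\fp)=1\}
=\frac1{[L:F]}\sum_\sigma f_\sigma\Pi_\sigma(x)+O(\sqrt x).
$$
In view of \eqref{constant}, part (1) will follow from
\begin{equation}\label{goal}
f_\sigma\Pi_\sigma(x)=\prod_\ell\big(1-\delta_\sigma(\ell)\big)\Li x
+O\left(\frac x{(\log x)^B}\right).
\end{equation}
If $\sigma$ is degenerate, the left side is zero by Lemma \ref{deglemma}, and
the product is zero by Lemma \ref{lower}. So suppose that $\sigma$ is not
degenerate.

Let $z\ge1$, and let $D>1$ be an integer with least prime divisor $\ell$.
Pairing $m$ with $m\ell$, we find that
$$
\sum_{\substack{m\mid D\\ m\le z}}\mu(m)
=\sum_{\substack{m\mid D,\ \ell\nmid m\\ z/\ell<m\le z}}\mu(m).
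$$
If $\ell>z$, this equals $1$. If $\ell\le z$, its absolute value is at most the
number of squarefree divisors of $D$ in $(z,z^2]$, since each non-zero term
gives such a divisor $m\ell$. For $D=1$, the left side is $1$. Therefore, for
$z$ in the range of Proposition \ref{tail},
\begin{equation}\label{truncated}
\Pi_\sigma(x)=\sum_{m\le z}\mu(m)\pi_\sigma(x,m)
+O\left(\frac x{\sqrt z}\right),
\end{equation}
where $m$ runs over squarefree integers. By Lemma \ref{upper} and
multiplicativity, $\delta_\sigma(m)\ll m^{-3/2}$. Hence
$$
\sum_{m\le z}\mu(m)\delta_\sigma(m)
=\prod_\ell\big(1-\delta_\sigma(\ell)\big)+O(z^{-1/2}).
$$
Take $z=(\log x)^{2B}$ and apply Proposition \ref{small} with $3B$ in place of
$B$. This gives \eqref{goal}, and proves (1).

For (3), we may assume $\beta\ge1/2$. Take $z=x^\kappa$, where
$$
\kappa=\min\left(\frac1{2[L:\Q]},\ \frac{1-\beta}{4g^2+2}\right).
$$
By the second assertion of Proposition \ref{small}, the errors in the sum in
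\eqref{truncated} add up to $O(z^{4g^2+1}x^\beta\log x)=O(x^{1-\kappa}\log x)$.
So (3) holds with $\eta=\kappa/2$.

\subsection{Positivity of the density}

If $c>0$, then by (1) there are infinitely many primes with $D(\fp)=1$, and all
but finitely many of them satisfy $p>2ge+1$.

Conversely, let $\fp$ be a prime of good reduction with $D(\fp)=1$ and
$p>2ge+1$. In particular $p\ge5$. In a decomposition group at $\fp$, choose a
lift $\gamma$ of Frobenius as in Lemma \ref{local}. Then reduction maps
$A_i[\ell]^\gamma$ injectively into $A_i(\F_\fp)[\ell]$ for every $\ell$,
including $\ell=p$. Since $D(\fp)=1$, the element $\gamma$ lies in no
$\Omega_\ell$. Let $\sigma$ be its restriction to $L$. The complement of
$\Omega_\ell$ is open and meets $\Gamma_\sigma$, so
\begin{equation}\label{lessone}
\delta_\sigma(\ell)<1\quad\text{for all }\ell.
\end{equation}

We claim that $\sigma$ is not degenerate. Consider the set of
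$\gamma'\in\Gamma_\sigma$ for which there is a $\lambda\in\Qb_3$ that is, for
every $i$, an eigenvalue of multiplicity at least $k_i$ on $V_3(A_i)$. This set
is closed, since the roots of a monic polynomial depend continuously on its
coefficients. If $\sigma$ is degenerate, then by Lemma \ref{deglemma}(1) it
contains all Frobenius elements at primes of $S_\sigma$. These are dense in
$\Gamma_\sigma$, so it contains $\gamma$. As $p\ne3$, the characteristic
polynomial of $\gamma$ on $V_3(A_i)$ is the Frobenius polynomial of $A_i$ at
$\fp$. Parts (2) and (3) of Lemma \ref{finite} now give $D(\fp)>1$, a
contradiction.

By the claim, Lemma \ref{upper} and \eqref{lessone}, the product
$\prod_\ell(1-\delta_\sigma(\ell))$ is positive. Hence $c>0$ by
\eqref{constant}. This finishes the proof of Theorem \ref{general}, and so of
Theorem \ref{main}. \qed

\begin{rmk}\label{example}
Let $A$ be the Jacobian of $y^2=x^5+7$ over $F=\Q(\zeta_5)$. It is an
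absolutely simple abelian surface with CM by $\Z[\zeta_5]$. Let $\fp$ lie above
$11$, so that $\F_\fp=\F_{11}$. On $\F_{11}$ the polynomial $x^5+7$ takes only
the values $6,7,8$, none of which is a square. So the curve has one point, and
the Frobenius element $\pi\in\Z[\zeta_5]$ has trace $11$. Thus
$\pi+\bar\pi=(11+b\sqrt5)/2$ with $b$ odd. The bound $2\sqrt{11}$ on its
conjugates forces $b=\pm1$. Hence
$$
\#A(\F_\fp)=12^2-11\cdot12+29=41,
$$
and the group is cyclic. By Theorem \ref{main}, this Jacobian has cyclic
reduction at a positive proportion of the primes $p\equiv1\pmod5$.
\end{rmk}

\section{Proof of Theorem \ref{exponent}}

Take $t=1$ and $k_1=2$. Then $\iota(\fp)$ and $D(\fp)$ have the same prime
divisors. By \eqref{descent}, it suffices to prove the assertions about
densities inside each set $S=S_\sigma$.

Suppose first that $\sigma$ is degenerate. By Lemma \ref{deglemma}, the
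Frobenius polynomial has a repeated root at every $\fq\in S$. If
$\iota(\fq)=r$, then no prime $\ell>r$ divides $D(\fq)$. So for every $z$ the
upper relative density of these primes is at most
$\prod_{r<\ell\le z}(1-\delta_\sigma(\ell))$. By Lemma \ref{lower}, this
density is zero.

Now suppose that $\sigma$ is not degenerate. A repeated root at some $\fq\in S$
would be a common root of $X^{d_j}-\theta_j(\fq)$ and
$X^{d_{j'}}-\theta_{j'}(\fq)$ for some $j\ne j'$. Then
$\theta_j(\fq)^a\theta_{j'}(\fq)^{a'}=1$ whenever $ad_j+a'd_{j'}=0$. By
\eqref{ideal}, this forces $aw_j+a'w_{j'}=0$. By Proposition \ref{hecke}(3),
the relation then holds at all primes of $S$, so that \eqref{degen} holds with
$J=\{j,j'\}$. This is a contradiction, and so there are no repeated roots. It
remains to show that $\iota(\fq)$ has a limiting distribution on $S$ of total
mass one.

By a theorem of Bogomolov \cite{Bo}, $\rho_\ell(G_L)$ contains an open subgroup
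of the scalars $\Z_\ell^\times$. Only finitely many scalar multiples of a given
operator have the eigenvalue $1$. By Fubini's theorem, $A[\ell^\infty]^\gamma$
is therefore finite for almost all $\gamma\in\Gamma_\sigma$. Fix $z$. For a
finite abelian group $H$, the condition
$$
\prod_{\ell\le z}A[\ell^\infty]^\gamma\simeq H
$$
depends only on the action of $\gamma$ on $A[m]$, where
$m=\#H\prod_{\ell\le z}\ell$. As $H$ runs over isomorphism classes, the
measures of these sets add up to one. Let $\iota_z(\fq)$ be the largest divisor
of $\iota(\fq)$ composed of primes $\ell\le z$. By the Chebotarev theorem,
$\iota_z$ has a limiting distribution on $S$ of total mass one.

If $\iota(\fq)\ne\iota_z(\fq)$, then $D(\fq)$ has a prime divisor $\ell>z$. We
use Proposition \ref{small} and Lemma \ref{upper} for $\ell\le(\log x)^2$, and
\eqref{tail1} for larger $\ell$. This gives
$$
\#\{\fq\in S\mid\Nm\fq\le x,\ \iota(\fq)\ne\iota_z(\fq)\}
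\ll\frac{\Li x}{z}+\frac{x}{(\log x)^2}.
$$
Hence the distributions of the $\iota_z$ converge in total variation as
$z\to\infty$. Their limit has mass one and is the limiting distribution of
$\iota$. This proves the first two assertions of the theorem.

Since $1/r\to0$, it follows that $1/\iota(\fp)$ has mean value $\sum_rc_r/r$
over the primes of $F$. By the Weil bounds,
$$
\nu_1(A(\F_\fp))=\frac{(\Nm\fp)^g}{\iota(\fp)}
\left(1+O\big((\Nm\fp)^{-1/2}\big)\right).
$$
The last assertion now follows by partial summation. \qed

\end{document}
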